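\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exmp}[thm]{Example}

\newcommand{\D}{\mathfrak{D}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\GL}{GL}

\title[Jordan Types Commute up to Polylogarithmic Rank]{Any Two Jordan Types Commute up to Polylogarithmic Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{15A27, 15A21, 05A17}

\begin{document}

\begin{abstract}
We prove that any two partitions of $n$ are the Jordan types of nilpotent matrices $A$ and $B$ for which $AB-BA$ has rank $O(\log^3 n)$. For partitions into distinct parts the bound improves to $O(\log n)$. This case includes the super-distinct partitions of the Box Theorem, no two of which commute exactly. The main tool is a repeated extraction of square roots, which doubles the effect of a perturbation on the Jordan type without increasing its effect on the rank of the commutator. The ground field is arbitrary and the constants are absolute.
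\end{abstract}

\maketitle

\section{Introduction}

Nilpotent $n\times n$ matrices over a field $F$ are classified up to similarity by their \emph{Jordan types}, which are the partitions of $n$. Two partitions are said to \emph{commute} if they are the Jordan types of two commuting matrices. The central problem of the subject is to understand how much the relation $AB=BA$ restricts the two Jordan types; see the survey \cite{Kos}.

The generic part of this problem is well understood. Among the partitions commuting with $P$ there is a largest one in the dominance order, denoted $\D(P)$. Its parts differ pairwise by at least two, and such \emph{super-distinct} partitions are exactly the fixed points of $\D$ \cite{KO,IKM}. Basili \cite{Bas} proved Oblak's conjectured recursion for $\D$. Irving, Ko\v{s}ir and Mastnak \cite{IKM} determined the fibres of $\D$, settling the Box Conjecture of \cite{IKVZ}. These results show that the restrictions can be severe. For instance, two different super-distinct partitions never commute, since each would have to dominate the other. Away from the generic case the restrictions are also delicate, and Britnell and Wildon \cite{BW} found that they depend on the field.

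We ask how far an \emph{arbitrary} pair of partitions can be from commuting. Write $[A,B]=AB-BA$, and for partitions $P,Q$ of $n$ put
\[
\rho(P,Q):=\min\{\rank[A,B] \,:\, A,B\in M_n(F)\text{ nilpotent of Jordan types }P,Q\}.
\]
Thus $P$ and $Q$ commute if and only if $\rho(P,Q)=0$. The commutator of two matrices in Jordan form can have rank proportional to $n$. Our main result says that every restriction on the pair of Jordan types disappears once an error of polylogarithmic rank is allowed.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, over every field and for all partitions $P,Q$ of $n\ge2$,
\[
\rho(P,Q)\le C(\log n)^3 .
\]
\end{thm}

Equivalently, any two unipotent classes of $\GL_n(F)$ contain elements whose group commutator is the identity on a subspace of codimension at most $C(\log n)^3$. The theorem cannot be proved by rearranging Jordan bases. If $A$ and $B$ are required to be partial permutation matrices, then some pairs of types force a commutator of rank at least a constant times $\sqrt n$ (Proposition~\ref{prop:monomial}).

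The difficulty in Theorem~\ref{thm:main} comes from parts of high multiplicity. In their absence a short argument gives a better bound.

\begin{thm}\label{thm:distinct}
If $P$ and $Q$ are partitions of $n$ in which no part occurs more than $\mu$ times, then $\rho(P,Q)\le 4(\mu+4)(\log_2n+2)$. In particular, $\rho(P,Q)\le 20\log_2 n+40$ for super-distinct $P$ and $Q$.
\end{thm}

Theorem~\ref{thm:main} also applies to matrices with several eigenvalues.

\begin{cor}\label{cor:eigen}
Let $n\ge2$. Suppose $A,B\in M_n(F)$ have all their eigenvalues in $F$, with $s$ and $t$ distinct eigenvalues respectively. Then there is $g\in\GL_n(F)$ with
\[
\rank[A,gBg^{-1}]\le (s+t)\bigl(C(\log n)^3+2\bigr).
\]
\end{cor}

These results do not decide which pairs commute exactly. Nor do we claim that the exponent $3$ is optimal: we do not know whether $\rho$ is bounded by an absolute constant.

Section~\ref{sec:roots} introduces two elementary operations, low-rank perturbations and square roots, and proves Theorem~\ref{thm:distinct}. In Section~\ref{sec:surgery} we combine them into a surgery that alters the Jordan type of one matrix while acting only on a prescribed set of basis vectors. Section~\ref{sec:proof} constructs pairs with room for two disjoint surgeries, one for each matrix, and deduces Theorem~\ref{thm:main}.

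\subsection*{Related Work}

The partitions that commute with all others were determined by Oblak \cite{Obl} and by Britnell and Wildon \cite{BW}. Khatami and Ko\v{s}ir \cite{KK} classified the partitions commuting with a hook, and showed that two partitions in the same fibre of $\D$ need not commute. Equations for some of the loci attached to these fibres are given in \cite{BIK}.

Commutators of small rank have been studied without prescribing the similarity classes. See \cite{Gur,Neu} for rank one, \cite{ORS} for linear spaces of matrices, and \cite{EG,GR} for approximation by commuting matrices in the rank metric. We know of no earlier study of $\rho(P,Q)$ for general $P$ and $Q$.

Several ingredients of the proof are classical. The effect of a low-rank perturbation on a similarity class was determined by Thompson \cite{Tho}, Silva \cite{Sil} and Zaballa \cite{Zab}; see also \cite{GR}. Lemma~\ref{lem:perturb}(1) is a weak form of their result. Measuring a matrix by the rank of its commutator with a shift is the idea of displacement rank, due to Kailath, Kung and Morf \cite{KKM}. Our boards are variants of the commuting pairs attached to skew diagrams, as in Ginzburg \cite{Gin}.

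\section{Perturbations and Square Roots}\label{sec:roots}

This section has two ingredients. A small change of Jordan type changes $\rho$ only slightly (\S\ref{sec:perturb}), and a certain doubling of both types does not increase $\rho$ at all (\S\ref{sec:sqrt}).

\subsection{Preliminaries}

We write $|P|$ for the size of a partition $P$ and $\ell(P)$ for its number of parts. Parts equal to zero are discarded. The multiset union of two partitions is $P\cup R$. The partition $2P$ is obtained by doubling each part, and $P-c$ by subtracting $c$ from each part. For $j\ge1$ let $P'(j)$ be the number of parts of $P$ that are at least $j$, so that $|P|=\sum_jP'(j)$. The \emph{distance} between two partitions is
\[
d(P,R):=\max_j|P'(j)-R'(j)|.
\]
Replacing $k$ parts by at most $k$ other parts moves a partition by distance at most $k$. Splitting one part into two moves it by distance at most $1$.

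Clearly $\rho$ is symmetric. Taking direct sums gives
\begin{equation}\label{eq:sum}
\rho(P_1\cup P_2,\,Q_1\cup Q_2)\le\rho(P_1,Q_1)+\rho(P_2,Q_2)
\end{equation}
whenever $|P_i|=|Q_i|$ for $i=1,2$.

\subsection{Changing a Jordan Type}\label{sec:perturb}

\begin{lem}\label{lem:perturb}
Let $T$ be a nilpotent operator of type $P$ on $V$. Let $|R|=|P|$ and $d(P,R)\le r$.
\begin{enumerate}
\item There is a nilpotent $T_1$ of type $R$ with $\rank(T_1-T)\le2r$.
\item If also $\ell(R)=\ell(P)$, there is a nilpotent $T_2$ of type $R$ with $\rank(T_2-T)\le 6r$ and $\im T_2=\im T$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider an $F[x]$-module of type $\lambda=(\lambda_1,\dots,\lambda_k)$, with cyclic generators $e_1,\dots,e_k$. Put $e_{k+1}=0$ and $\lambda_{k+1}=0$. Suppose that $\lambda_i\ge\nu_i\ge\lambda_{i+1}$ for $1\le i\le k$; equivalently, $\lambda'-\nu'$ takes only the values $0$ and $1$. The element $x^{\lambda_i-\nu_i}e_i+e_{i+1}$ is killed by $x^{\nu_i}$, so these $k$ elements generate a quotient of a module of type $\nu$. Modulo this submodule, the module is generated by $e_1$ and killed by $x^{|\lambda|-|\nu|}$. Comparing dimensions shows that the submodule has type exactly $\nu$, with cyclic quotient.

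Let $Z$ be the partition with $Z'=\min(P',R')$. Apply the preceding construction successively to the partitions with conjugates $\max(Z',P'-i)$, for $i=0,\dots,r$. We obtain a $T$-invariant subspace $W$ of type $Z$ such that $V/W$ is generated by $r$ elements, and hence has at most $r$ Jordan blocks. Lift the generators of these blocks to $V$, and list the resulting chains one after another. This extends a Jordan basis of $W$ to a basis of $V$ in which $T$ differs in at most $r$ columns from the Jordan matrix of type $Z\cup(|P|-|Z|)$. The same statement holds for an operator of type $R$, which proves (1).

For (2), note that $\im T$ and $\im T_1$ have equal dimension. Both contain $T(\ker(T-T_1))$, which has codimension at most $2r$ in each. So there is an invertible $g$ with $\rank(g-1)\le2r$ and $g(\im T_1)=\im T$. Put $T_2=gT_1g^{-1}$. Then $T_2-T_1=(g-1)T_1g^{-1}+T_1(g^{-1}-1)$ has rank at most $4r$.
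\end{proof}

A perturbation of rank $k$ changes a commutator by a matrix of rank at most $2k$. Lemma~\ref{lem:perturb}(1) therefore gives, for any four partitions of the same size,
\begin{equation}\label{eq:lip}
\rho(P,Q)\le\rho(\widetilde P,\widetilde Q)+4d(P,\widetilde P)+4d(Q,\widetilde Q).
\end{equation}

\subsection{Square Roots}\label{sec:sqrt}

For an operator $A$ on $V$, define $\widehat A$ on $V\oplus V$ by $\widehat A(v,w)=(Aw,v)$. This is a square root of $A\oplus A$. For any operator $B$ on $V$ we have $[\widehat A,B\oplus B](v,w)=([A,B]w,0)$, so
\begin{equation}\label{eq:root}
\rank[\widehat A,B\oplus B]=\rank[A,B].
\end{equation}
Thus the multiplicities in the type of $B$ double while the rank of the commutator stays the same. If $A$ is nilpotent of type $P$, then $\widehat A$ has type $2P$. Applying \eqref{eq:root} once to each matrix gives
\begin{equation}\label{eq:double}
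\rho(2P\cup2P,\;2Q\cup2Q)\le\rho(P,Q).
\end{equation}

\begin{exmp}
Let $A$ act by $e_1\mapsto e_2\mapsto e_3\mapsto e_4\mapsto0$, and let $B$ agree with $A$ except that $Be_3=0$. Their types are $(4)$ and $(3,1)$, and their commutator has rank one. By \eqref{eq:double}, the types $(8,8)$ and $(6,6,2,2)$ also commute up to rank one.
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
For $t\ge0$ put $n_t=\fl{n/4^t}$. Since $P'$ is weakly decreasing, the partition with conjugate $j\mapsto\fl{2^{-t}P'(2^tj)}$ has size at most $n_t$. Enlarge its first part, creating one if necessary, to get a partition $P_t$ of $n_t$. Then $P_0=P$ and
\[
|P_t'(j)-2^{-t}P'(2^tj)|\le1\qquad\text{for all }j.
\]
Let $\widetilde P_t=2P_{t+1}\cup2P_{t+1}\cup(n_t-4n_{t+1})$, which is a partition of $n_t$. The value $\widetilde P_t'(j)$ is within $1$ of $2P_{t+1}'(\ce{j/2})$, and hence within $3$ of $2^{-t}P'(2^{t+1}\ce{j/2})$. By the bound on multiplicities, this last number is within $\mu$ of $2^{-t}P'(2^tj)$. Therefore $d(P_t,\widetilde P_t)\le\mu+4$.

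Define $Q_t$ and $\widetilde Q_t$ in the same way. A partition commutes with itself, so \eqref{eq:sum}, \eqref{eq:lip} and \eqref{eq:double} give
\[
\rho(P_t,Q_t)\le\rho(P_{t+1},Q_{t+1})+8(\mu+4).
\]
The theorem follows because $n_t=0$ for $t=\fl{\log_4n}+1$.
\end{proof}

\section{Boards and Surgery}\label{sec:surgery}

The preceding argument fails if both partitions have an odd part of high multiplicity, since neither is then close to a partition with even parts. Our remedy is to run a separate sequence of square roots for each matrix, on disjoint sets of basis vectors. This section carries out the construction for one matrix.

\subsection{Boards}

\begin{defn}
A \emph{board} is a finite set $\Omega$ of \emph{cells} with two partially defined injections $\sigma,\tau$ from $\Omega$ to itself, neither of which has a cycle. The maximal $\sigma$-chains are its \emph{rows} and the maximal $\tau$-chains are its \emph{columns}.
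\end{defn}

On the vector space $F\Omega$ with basis $\Omega$, let $A$ and $B$ be the operators induced by $\sigma$ and $\tau$, with undefined values read as zero. They are nilpotent, and their Jordan types list the lengths of the rows and of the columns. The \emph{opposite} board is $(\Omega,\tau^{-1},\sigma^{-1})$, and its operators are the transposes $B^{\mathsf T},A^{\mathsf T}$. An operator $K$ is \emph{supported on} a set $X$ of basis vectors if $K=\pi K\pi$, where $\pi$ is the coordinate projection onto the span of $X$.

A \emph{terminal block} of width $w$ and height $h$ is a set of $wh$ cells, labelled $(i,j)$ with $1\le i\le w$ and $0\le j<h$, such that
\[
\sigma(i,j)=(i+1,j)\ \text{ for }i<w,\qquad \tau(i,j)=(i,j+1)\ \text{ for }j<h-1,
\]
and $\sigma(w,j)$ is undefined. It consists of final segments of $h$ different rows. Nothing is assumed about $\tau(i,h-1)$.

For an integer $p\ge1$, call a partition \emph{$p$-narrow} if all its parts lie in $[p,9p/8]$.

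\begin{defn}\label{defn:mod}
Let $X\subseteq\Omega$ be a disjoint union of terminal blocks, listed in order of weakly decreasing width. Number the rows meeting $X$ as $1,\dots,s$, block by block, and let $G=(g_1,\dots,g_s)$ list their lengths. Let $R=(r_1,\dots,r_s)$ be a partition with $s$ parts and $|R|=|G|$, and let $\kappa\ge1$ be an integer. We call $(X,R)$ a \emph{$\kappa$-modification of the rows} if there are integers $p\ge1$ and $0\le c\le3p/4$ such that:
\begin{enumerate}
\item every row meeting $X$ has exactly $c$ cells outside $X$, so that $G$ is weakly decreasing;
\item $G$ and $R$ are $p$-narrow;
\item for each $j$, the rows $i$ with $\min(G'(j),R'(j))<i\le\max(G'(j),R'(j))$ belong to at most $\kappa$ blocks.
\end{enumerate}
The \emph{modified row type} is the type of $A$ with the parts of $G$ replaced by those of $R$. A \emph{$\kappa$-modification of the columns} is a $\kappa$-modification of the rows of the opposite board.
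\end{defn}

Condition (3) counts blocks, not rows. It allows $d(G,R)$ to be as large as the height of a block, so a direct use of Lemma~\ref{lem:perturb} would be far too expensive.

\subsection{Surgery on the Rows}

\begin{prop}\label{prop:surgery}
Let $(X,R)$ be a $\kappa$-modification of the rows of a board $\Omega$. There is an operator $K$ supported on $X$ such that $A+K$ is nilpotent of the modified row type and
\[
\rank[K,B]\le72\kappa\log_2(2|\Omega|).
\]
\end{prop}

\begin{proof}
Let the $k$-th block have width $w_k$ and height $h_k$. Let $t_0$ be the least integer with $2^{t_0}>\max_k h_k$, so that $t_0\le\log_2(2|\Omega|)$.

\smallskip
\emph{Step 1: Thinning the partitions.}
For $0\le t\le t_0$, let $I_t\subseteq\{1,\dots,s\}$ consist of the rows whose position within their own block, counted from $1$, is divisible by $2^t$. It contains $\fl{h_k/2^t}$ rows of the $k$-th block. Put $G_t=(g_i)_{i\in I_t}$ and $U_t=(r_i)_{i\in I_t}$, and let $D=R'-G'$.

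We have $G_t'(j)=|I_t\cap[1,G'(j)]|$ and $U_t'(j)=|I_t\cap[1,R'(j)]|$. Among $z$ consecutive rows of one block, the number lying in $I_t$ is within $1$ of $z/2^t$. Hence condition (3) gives
\[
|U_t'(j)-G_t'(j)-2^{-t}D(j)|\le\kappa .
\]
By condition (2), the left side vanishes unless $p<j\le9p/8$. Since $\sum_jD(j)=0$, the sizes of $U_t$ and $G_t$ differ by at most $\kappa\fl{p/8}$.

Put $R_0=R$. For $t\ge1$ and $|I_t|\ge\kappa$, change $\kappa$ parts of $U_t$ by at most $\fl{p/8}$ each to obtain a partition $R_t$ of size $|G_t|$. For $t\ge1$ and $|I_t|<\kappa$, put $R_t=G_t$. In all cases $R_t$ has the same size and length as $G_t$, its parts are at least $7p/8>c$, and $d(R_t,U_t)\le\kappa$. The functions $D_t=R_t'-G_t'$ thus satisfy $|D_t-2^{-t}D|\le2\kappa$, and so
\begin{equation}\label{eq:thin}
|D_t(j)-2D_{t+1}(j)|\le6\kappa\qquad\text{for all $j$ and all $t<t_0$.}
\end{equation}

\smallskip
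\emph{Step 2: Square roots on infinite strips.}
Let $E$ have basis $e_{k,i,j}$, with $1\le i\le w_k$ and $j\in\mathbb Z$. Let $S$ be the shift that raises $j$ by one. Let $J$ be the shift that raises $i$ by one and kills each $e_{k,w_k,j}$. Let $E_t$ be the span of the basis vectors with $0\le j<\fl{h_k/2^t}$. Then $J|_{E_t}$ has type $G_t-c$.

By descending induction on $t$ we construct operators $K_t$ on $E$, supported on the basis of $E_t$, such that
\begin{itemize}
\item[(a)] $(J+K_t)|_{E_t}$ is nilpotent of type $R_t-c$, with image $JE_t$;
\item[(b)] $\rank[K_t,S]\le72\kappa(t_0-t)$.
\end{itemize}
Since $E_{t_0}=0$, we start with $K_{t_0}=0$.

Suppose $K_{t+1}$ has been constructed. Identify $E\oplus E$ with $E$ by sending the two copies of $e_{k,i,j}$ to $e_{k,i,2j}$ and $e_{k,i,2j+1}$. Then $J\oplus J$ becomes $J$, and the square root $\widehat S$ becomes $S$ itself. Let $\widetilde K$ be the operator corresponding to $K_{t+1}\oplus K_{t+1}$. By \eqref{eq:root},
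\[
\rank[\widetilde K,S]=\rank[K_{t+1},S].
\]
The space $E_t$ is the direct sum of the two copies of $E_{t+1}$ and at most one further row from each block, on which $\widetilde K$ vanishes. Hence $(J+\widetilde K)|_{E_t}$ is nilpotent with image $JE_t$. Its type is $Z-c$, where $Z$ arises from $G_t$ by replacing two copies of $G_{t+1}$ with two copies of $R_{t+1}$. That is, $Z'=G_t'+2D_{t+1}$.

The partitions $Z-c$ and $R_t-c$ have equal size and length, and by \eqref{eq:thin} their distance is at most $6\kappa$. Lemma~\ref{lem:perturb}(2) gives a perturbation on $E_t$ of rank at most $36\kappa$ that changes the type to $R_t-c$ and preserves the image. Extend it by zero on the other basis vectors and add it to $\widetilde K$. The result is an operator $K_t$ satisfying (a) and (b).

\smallskip
\emph{Step 3: The commutator on the board.}
Identify $E_0$ with $FX$, and let $K$ be the operator on $F\Omega$, supported on $X$, that agrees with $K_0$ there. Let $\pi$ denote the coordinate projection onto $FX$, from either $E$ or $F\Omega$. Let $\pi_0$ be the coordinate projection onto the cells of $X$ with $j=0$.

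Define $\varphi:F\Omega\to E$ by $\varphi=\pi+S^{-1}\pi_0B$. Then $\pi\varphi=\pi$. Since $\tau$ is injective, the only preimage of a block cell $(i,j)$ with $j\ge1$ is $(i,j-1)$. It follows that $\pi S\varphi=\pi B$.

Define $\psi:E\to F\Omega$ to be the identity on $E_0$, to send $e_{k,i,h_k}$ to $Be_{k,i,h_k-1}$, and to kill the other basis vectors. Then $\psi S=B$ on $E_0$. These identities give
\[
\psi\,[K_0,S]\,\varphi=KB-BK,
\]
so (b) yields the required bound on the rank.

\smallskip
\emph{Step 4: The Jordan type on the board.}
Let $V$ be the span of the $s$ rows meeting $X$. The other rows span an invariant complement on which $K$ vanishes. Regard $V$ as an $F[x]$-module through $A+K$.

By (a), the submodule $FX$ has type $R-c$, and the $s$ block cells with $i=1$ span a complement to $x\cdot FX$ in it. As $x$ acts nilpotently on $FX$, these cells generate it. They define a surjection $\theta:F[x]^s\to FX$, whose kernel $\Lambda$ has invariant factors $x^{r_i-c}$.

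Now map $F[x]^s$ to $V$ using the first cells of the $s$ rows. Write an element of $F[x]^s$ as $f_0+x^cf_1$ with $\deg f_0<c$. By condition (1), the elements $f_0$ map bijectively onto the span of the cells of $V$ outside $X$, while $x^cf_1$ maps to $\theta(f_1)$. The map is therefore surjective with kernel $x^c\Lambda$. So $V$ has type $R$.
\end{proof}

Surgeries on disjoint sets of cells do not interfere with each other.

\begin{cor}\label{cor:both}
Suppose a board has a $\kappa$-modification of its rows on a set $X$ and a $\kappa$-modification of its columns on a set $Y$, with $X\cap Y=\varnothing$. If $P_1$ and $Q_1$ are the modified row and column types, then
\[
\rho(P_1,Q_1)\le\rank[A,B]+144\kappa\log_2(2|\Omega|).
\]
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:surgery} to the board and to its opposite, and transpose in the second case. We obtain $K$ supported on $X$ and $L$ supported on $Y$ such that $A+K$ and $B+L$ have types $P_1$ and $Q_1$. Since $KL=LK=0$, we have $[A+K,B+L]=[A,B]+[K,B]+[A,L]$.
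\end{proof}

\section{Two Families of Boards and the Main Theorem}\label{sec:proof}

We now show that a fixed proportion of any two narrow partitions can be matched at logarithmic cost. Theorem~\ref{thm:main} will follow by iteration.

\begin{prop}\label{prop:step}
Let $N$ be a real number and let $p,q$ be integers with $2\le p,q\le N/8$. Let $P$ be $p$-narrow and $Q$ be $q$-narrow, with $|P|,|Q|\ge N$. Then there are partitions $P_1\cup P_2$ of $|P|$ and $Q_1\cup Q_2$ of $|Q|$, within distance $2$ of $P$ and $Q$ respectively, such that
\[
|P_1|=|Q_1|\ge N/32\qquad\text{and}\qquad\rho(P_1,Q_1)\le4+720\log_2(2|P_1|).
\]
\end{prop}

The proof occupies \S\ref{sec:many} and \S\ref{sec:few}, which treat the cases $N\ge4pq$ and $N<4pq$. Throughout, write $P=(p_1\ge\dots\ge p_k)$ and $Q=(q_1\ge\dots\ge q_l)$. Narrowness gives
\begin{equation}\label{eq:counts}
k\ge\frac{8N}{9p},\qquad l\ge\frac{8N}{9q}.
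\end{equation}

\subsection{Many Parts}\label{sec:many}

For $u,v\ge2$ we define a board $\Omega(u,v)$ on $\mathbb Z/u\times\mathbb Z/v$. Take representatives $0\le i<u$ and $0\le j<v$. Colour $(i,j)$ black if the inequalities $i<\fl{u/2}$ and $j<\fl{v/2}$ both hold or both fail, and white otherwise. This divides the torus into two black and two white rectangles. Let $\sigma$ and $\tau$ add $(1,0)$ and $(0,1)$ respectively, except that every step from a black cell to a white cell is left undefined.

The board has $v$ rows of length $u$ and $u$ columns of length $v$. Each consists of white cells followed by black cells. Moreover $\sigma\tau=\tau\sigma$. To see this, compare the two paths from $(i,j)$ to $(i+1,j+1)$. If both directions change the colour, then each path contains an undefined step. Otherwise each path is undefined exactly when $(i,j)$ is black and $(i+1,j+1)$ is white.

The black rectangles are terminal blocks, and the white rectangles are terminal blocks of the opposite board.

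\begin{exmp}
In $\Omega(3,2)$ the black cells are $(0,0)$, $(1,1)$ and $(2,1)$. The rows are $(1,0)\to(2,0)\to(0,0)$ and $(0,1)\to(1,1)\to(2,1)$. Both $\sigma\tau$ and $\tau\sigma$ send $(1,0)$ to $(2,1)$ and are undefined elsewhere.
\end{exmp}

\begin{proof}[Proof of Proposition~\ref{prop:step} when $N\ge4pq$]
Put $H=\fl{9q/8}$, $W=\fl{9p/8}$ and $M=\fl{N/(2pq)}$. Then $M\ge N/(4pq)$ and $M+1\le3N/(4pq)$. By \eqref{eq:counts}, we have $(M+1)H\le k$ and $(M+1)W\le l$.

Starting from $s_0=t_0=0$, define for $e=1,\dots,M$
\[
u_e=p_{s_{e-1}+H+1},\qquad v_e=q_{t_{e-1}+W+1},\qquad s_e=s_{e-1}+v_e,\qquad t_e=t_{e-1}+u_e .
\]
Since $v_e\le H$ and $u_e\le W$, all the indices are in range. Let $\Omega$ be the disjoint union of the boards $\Omega(u_e,v_e)$. Its operators commute, and $|\Omega|\ge Mpq\ge N/4$. We construct a $5$-modification of its rows on black cells.

There are $s=s_M$ rows, and $s+H\le k$. Their lengths form the partition $G$ with $g_i=u_e$ for $s_{e-1}<i\le s_e$. For such $i$ we have $i<s_{e-1}+H+1\le i+H$, and therefore
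\begin{equation}\label{eq:sandwich}
p_{i+H}\le g_i\le p_i\qquad(1\le i\le s).
\end{equation}
Summing \eqref{eq:sandwich}, we find an integer $0\le\delta<H$ with
\[
p_{\delta+2}+\dots+p_{\delta+s+1}\le|G|\le p_{\delta+1}+\dots+p_{\delta+s}.
\]
So there is an integer $z\in[p_{\delta+s+1},p_{\delta+1}]$ for which $R=(z)\cup(p_{\delta+2},\dots,p_{\delta+s})$ has size $|G|$. The partition $R$ is $p$-narrow, and it becomes a subpartition of $P$ once $p_{\delta+1}$ is split into $z$ and $p_{\delta+1}-z$.

The $i$-th part of $R$ lies between $p_{\delta+i+1}$ and $p_{\delta+i}$, so it also obeys the bounds in \eqref{eq:sandwich}. Consequently both $G'(j)$ and $R'(j)$ lie between $\min(s,P'(j)-H)$ and $\min(s,P'(j))$. Hence $d(G,R)\le H$.

Put $c=\fl{3p/4}$. Every integer $u\in[p,9p/8]$ satisfies $\ce{u/2}\le c<u$. For $2\le p\le7$ we have $u=p$ and this is a direct check. For $p\ge8$ it follows from $9p/16+1/2\le3p/4-3/4$. Thus all cells of a row after the first $c$ are black.

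Let $X$ be the set of these cells. It is a union of $2M$ terminal blocks, each of height at least $\fl{q/2}\ge q/3>H/4$. An interval of at most $H$ rows cannot contain four whole blocks, so it meets at most five. Hence $(X,R)$ is a $5$-modification of the rows, with modified row type $P_1=R$.

The same argument, applied to $Q$ and the opposite board, gives a $5$-modification of the columns on white cells. Its modified type $Q_1$ is a subpartition of $Q$ after one part is split. Let $P_2$ and $Q_2$ consist of the remaining parts. Corollary~\ref{cor:both} completes the proof.
\end{proof}

\subsection{Few Parts}\label{sec:few}

When $N<4pq$ there may be too few parts to fill a single torus. We then use one board that winds around itself several times.

Let $a,b\ge1$, $m\ge2$ and $f,g\ge0$ be integers. The \emph{core} of the board consists of the cells $(i,j,s)$ with $0\le i<b$, $0\le j<a$ and $0\le s<m$. On the core put
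\[
\sigma(i,j,s)=\begin{cases}(i+1,j,s)&i<b-1,\\(0,j,s+1)&i=b-1,\ s<m-1,\end{cases}
\]
\[
\tau(i,j,s)=\begin{cases}(i,j+1,s)&j<a-1,\\(i,0,s+1)&j=a-1,\ s<m-1.\end{cases}
\]
These maps commute. Now add cells $x_0,\dots,x_{f-1}$ and $y_0,\dots,y_{g-1}$. Impose each of the following rules whenever the cells named in it exist:
\begin{align*}
\sigma(b-1,j,m-1)&=x_j, & \sigma(x_e)&=x_{e+a}, & \tau(x_e)&=x_{e+1},\\
\tau(y_i)&=(b-1-i,0,0), & \tau(y_{e+b})&=y_e, & \sigma(y_{e+1})&=y_e.
\end{align*}
The opposite board has the same form, with $(a,f)$ and $(b,g)$ interchanged. The following properties are read directly from the rules.

\begin{enumerate}
\item[(B1)] There are $a$ rows meeting the core. Their lengths differ by at most one and have sum $abm+f$. The cells $y_e$ form one more row, of length $g$. Likewise, there are $b$ columns meeting the core, with lengths differing by at most one and sum $abm+g$, and one more column of length $f$.
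\item[(B2)] The maps $\sigma\tau$ and $\tau\sigma$ agree except possibly at the four cells $(b-1,a-1,m-1)$, $(b-1,a-1,m-2)$, $y_0$ and $y_b$. Hence $\rank[A,B]\le4$.
\item[(B3)] Let $X$ consist of the $x_e$ and the core cells with $s\ge\ce{m/2}$. It is a union of at most two terminal blocks, one for each length of row. Every row meeting $X$ has $b\ce{m/2}$ cells outside it. Similarly, $Y=\Omega\setminus X$ is a union of at most two terminal blocks of the opposite board, and every column meeting $Y$ has $a\fl{m/2}$ cells outside it.
\end{enumerate}

It remains to choose the parameters so that the extra row and the extra column are short.

\begin{proof}[Proof of Proposition~\ref{prop:step} when $N<4pq$]
Put $m=\max(2,\ce{2pq/N})$. Since $2\le p,q\le N/8$, we have $m\le\min(p,q)$. Let $\bar p(a)$ be the average of the $a$ largest parts of $P$, and define $\bar q(b)$ in the same way. By \eqref{eq:counts} and $N/p\ge8$,
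\[
1\le\frac{\bar q(b)}m\le\frac{9N}{16p}\le\frac{8N}{9p}-2\le k-2 ,
\]
and similarly $1\le\bar p(a)/m\le l-2$.

Thus $a\mapsto\fl{\bar p(a)/m}$ and $b\mapsto\fl{\bar q(b)/m}$ are weakly decreasing maps between $\{1,\dots,k-2\}$ and $\{1,\dots,l-2\}$. Their composite is a weakly increasing self-map of a finite chain, so it has a fixed point. We obtain $a\le k-2$ and $b\le l-2$ with
\[
b=\fl{\bar p(a)/m},\qquad a=\fl{\bar q(b)/m}.
\]
Let $R=(p_1,\dots,p_a)$ and $\widetilde R=(q_1,\dots,q_b)$. Put $f=|R|-abm$ and $g=|\widetilde R|-abm$. Then
\[
0\le f=a(\bar p(a)-bm)<am\le9q/8,\qquad 0\le g=b(\bar q(b)-am)<bm\le9p/8 .
\]

Form the board with these parameters. By (B1), the rows meeting the core have total length $|R|$, and each has length $\fl{\bar p(a)}$ or $\ce{\bar p(a)}$. These lengths form a $p$-narrow partition. Also $b\ce{m/2}\le\frac23bm\le3p/4$. So by (B3), the pair $(X,R)$ is a $2$-modification of the rows; condition (3) is automatic because there are at most two blocks. In the same way $(Y,\widetilde R)$ is a $2$-modification of the columns.

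The modified types are $P_1=R\cup(g)$ and $Q_1=\widetilde R\cup(f)$. Corollary~\ref{cor:both} and (B2) give the required bound on $\rho(P_1,Q_1)$.

Since $g<2p\le p_{a+1}+p_{a+2}$, we may replace the parts $p_{a+1},p_{a+2}$ of $P$ by $g$ and $p_{a+1}+p_{a+2}-g$. This produces a partition $P_1\cup P_2$ within distance $2$ of $P$. We treat $Q$ likewise.

Finally, $a\ge q/(2m)$ and $b\ge p/(2m)$, so $|P_1|\ge abm\ge pq/(4m)$. If $m=2$, this exceeds $N/32$. If $m>2$, then $m\le4pq/N$ and it is at least $N/16$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L=1+\fl{\log_{9/8}n}$, so that $\log_2(2n)\le L$ and $\ln n\le L/8$. Starting with $p=1$ and repeatedly replacing $p$ by $\fl{9p/8}+1$, we cover $\{1,\dots,n\}$ by at most $L$ intervals of the form $[p,9p/8]$.

Let $P,Q$ be partitions of some $n'$ with $16L\le n'\le n$, and put $N=n'/L$. We claim that there are partitions $P^{\circ},Q^{\circ}$ of a common size at most $n'-N/32$ with
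\begin{equation}\label{eq:iterate}
\rho(P,Q)\le\rho(P^{\circ},Q^{\circ})+868L.
\end{equation}

First split the parts of $P$ and $Q$ until none exceeds $N/8$. This takes at most $n'/\fl{N/8}\le16L$ splittings in each partition. By the pigeonhole principle, the resulting partitions contain a $p$-narrow and a $q$-narrow subpartition respectively, each of size at least $N$, with $p,q\le N/8$.

If $p,q\ge2$, apply Proposition~\ref{prop:step} to these subpartitions. If $p=1$, let $P_1$ consist of all the parts equal to $1$. Split at most one more part of the other partition to obtain a subpartition $Q_1$ of the same size. Then $\rho(P_1,Q_1)=0$, since $P_1$ is the type of a zero matrix. The case $q=1$ is symmetric.

In every case, $P$ and $Q$ are within distance $16L+2$ of partitions $P_1\cup P^{\circ}$ and $Q_1\cup Q^{\circ}$ of $n'$, where $|P_1|=|Q_1|\ge N/32$ and $\rho(P_1,Q_1)\le4+720L$. Since $8(16L+2)+4+720L\le868L$, the claim follows from \eqref{eq:sum} and \eqref{eq:lip}.

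Each use of \eqref{eq:iterate} multiplies the size by at most $1-1/(32L)$. Starting from size $n$, we reach a size below $16L$ after at most $32L\ln n\le4L^2$ uses. At that point $\rho<16L$ trivially. Hence $\rho(P,Q)\le3500L^3$ for all partitions $P,Q$ of $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eigen}]
Put each matrix in Jordan form, with equal eigenvalues adjacent. The places where the eigenvalue of either matrix changes divide $\{1,\dots,n\}$ into at most $s+t-1$ intervals. After deleting at most $s+t-2$ off-diagonal entries in total, both matrices are block diagonal for these intervals, and each block is a scalar plus a nilpotent matrix. Conjugate the blocks as in Theorem~\ref{thm:main}. Each deleted entry becomes a perturbation of rank one, and restoring it adds at most $2$ to the rank of the commutator.
\end{proof}

\subsection{Additional Remarks}

Our construction starts from boards, but the surgery does not produce boards. The next proposition shows that this is unavoidable. It applies to $P=(n)$ and any $Q$ with about $\sqrt{2n}$ distinct parts, where it gives a lower bound of order $\sqrt n$.

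\begin{prop}\label{prop:monomial}
If a board has a single row and its columns have $k$ distinct lengths, then $\rank[A,B]\ge(k-2)/4$.
\end{prop}

\begin{proof}
Number the cells $1,\dots,n$ so that $\sigma(v)=v+1$. Call $v$ \emph{bad} if $[A,B]v\ne0$, and let $z$ be the number of bad cells. Each nonzero vector $[A,B]v$ is a signed basis vector or a difference of two basis vectors, and each basis vector occurs in at most two of them. These vectors therefore fall into paths and cycles with disjoint supports. Each path or cycle has positive rank and at most one linear dependence, so $\rank[A,B]\ge z/2$.

Consider a column containing neither $n$ nor a bad cell, and let $v$ be its first cell. Its translate by $1$ is a final segment of a column. This segment is a whole column unless $v+1=\tau(w)$ for some $w$, in which case either $w=1$ or $w-1$ is bad. So all but at most $2z+2$ columns translate to columns. Among the columns of a given length, the one with the largest first cell must be an exception. Hence $k\le2z+2\le4\rank[A,B]+2$.
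\end{proof}

The three logarithms in Theorem~\ref{thm:main} count the square roots in one surgery, the scales on which parts occur, and the repetitions needed to exhaust a scale. For bounded multiplicities only the first is needed, by Theorem~\ref{thm:distinct}. Besides the question of whether $\rho$ is bounded, we leave open whether the factor $s+t$ can be removed from Corollary~\ref{cor:eigen}.

\end{document}
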